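\documentclass[10pt]{article}
\usepackage[margin=3cm]{geometry}
\usepackage{amsmath,amssymb,amsthm,amscd}
\usepackage[shortlabels]{enumitem}
\numberwithin{equation}{section}
\newtheorem{maintheorem}{Theorem}
\renewcommand{\themaintheorem}{\Alph{maintheorem}}
\newtheorem{maincorollary}[maintheorem]{Corollary}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\newcommand{\fg}{\mathfrak g}\newcommand{\fh}{\mathfrak h}
\newcommand{\fa}{\mathfrak a}\newcommand{\ff}{\mathfrak f}
\newcommand{\cF}{\mathcal F}\newcommand{\cH}{\mathcal H}
\newcommand{\cG}{\mathcal G}\newcommand{\cP}{\mathcal P}
\newcommand{\cB}{\mathcal B}\newcommand{\cD}{\mathcal D}
\newcommand{\cK}{\mathcal K}\newcommand{\cW}{\mathcal W}
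\newcommand{\cN}{\mathcal N}\newcommand{\cE}{\mathcal E}
\newcommand{\uA}{\underline A}\newcommand{\uF}{\underline F}
\newcommand{\dd}{\mathrm d}\newcommand{\Ad}{\mathrm{Ad}}
\newcommand{\id}{\mathrm{id}}\newcommand{\pr}{\mathrm{pr}}
\newcommand{\tb}{\bar\theta}\newcommand{\act}{\triangleright}
\newcommand{\Grb}{\mathcal Grb^{\nabla}_{\Gamma,\kappa}}
\newcommand{\Con}{\mathcal Con_{\Gamma,\kappa}}
\newcommand{\Lift}{\mathcal Lift^{\nabla}}
\newcommand{\Triv}{\mathcal Triv^{\nabla}}
\newcommand{\CS}{\mathbb{CS}}
\newcommand{\R}{\mathbb R}\newcommand{\Z}{\mathbb Z}
\newcommand{\half}{\tfrac12}

\title{The lifting theorem for arbitrary adjusted Lie 2-groups}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
The lifting theorem of T\'ellez-Dom\'inguez and Waldorf describes adjusted connections on non-abelian bundle gerbes by trivializations of a Chern-Simons 2-gerbe. It assumes a central and smoothly separable structure 2-group, an adjustment of a special kind, and adapted connections. We prove a lifting theorem without any of these assumptions, valid for every crossed module of Fr\'echet Lie groups and every adjustment in the sense of Rist, Saemann, and Wolf. In the same generality, every bundle gerbe admits an adjusted connection. Our 2-gerbe depends on the fake-curvature in addition to the underlying principal connection, and a finite-dimensional example shows that the principal connection alone cannot suffice.
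\end{abstract}

\tableofcontents

\section{Introduction}

Let $\Gamma=(t\colon H\to G,\alpha)$ be a crossed module of Lie groups, with homotopy groups $A=\ker t$ and $F=G/t(H)$. A connection on a $\Gamma$-bundle gerbe is locally given by a $\fg$-valued 1-form $A$ and an $\fh$-valued 2-form $B$, and has a fake-curvature
\[
\cF=\dd A+\half[A\wedge A]-tB.
\]
Gluing such forms when $\cF\neq0$ requires an \emph{adjustment}, a map $\kappa\colon G\times\fg\to\fh$. The general definition is due to Rist, Saemann, and Wolf \cite{RSW}. It only asks that the adjusted gauge transformations be closed under composition and under gauge 2-transformations.

The main structural result about adjusted connections is the lifting theorem. Nikolaus and Waldorf \cite{NW} identified the lifts of a principal $F$-bundle $P$ to a $\Gamma$-bundle gerbe with the trivializations of an abelian 2-gerbe, the Chern-Simons 2-gerbe. Connections were included by T\'ellez-Dom\'inguez \cite{TD} on the level of cocycles, and by Waldorf \cite[\S6.2]{Wal} as an equivalence of bicategories. Waldorf's theorem, and the existence of connections that he deduces from it, require that
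\begin{enumerate}[(1)]
\item $\Gamma$ is central and smoothly separable;
\item $\kappa$ satisfies the extra axiom $\kappa(g,tY)=\alpha_gY-Y$, in which case we call it \emph{strong};
\item $\kappa$ and all connections are adapted to a splitting.
\end{enumerate}
Recently, Ferreira Bastien \cite{FB} removed (3) over a fixed connection on $P$, for finite-dimensional $\Gamma$ satisfying (1) and (2). The same paper relates fake-flat lifts for non-central $\Gamma$ to twisted Deligne cohomology.

The first goal of this article is to remove (1), (2), and (3) altogether. Any adjustment makes $t\colon\fh\to\fg$ a map of representations of $F$ (Lemma \ref{lem:sigma}). An $F$-bundle $P$ with connection $\eta$ therefore has associated bundles $\fh_P$ and $\fg_P$ with a covariant derivative $\nabla$. We define a \emph{background} to be a triple $\cP=(P,\eta,\cF)$ in which $\cF\in\Omega^2(M,\fg_P)$ projects to the curvature of $\eta$. Every bundle gerbe $\cG$ with adjusted connection has an underlying background $p_*\cG$. A \emph{reference form} for $\cP$ is a form $J\in\Omega^3(M,\fh_P)$ with $tJ=-\nabla\cF$. Reference forms always exist, and only serve as an origin for the 3-form curvature. If $F$ is not a Lie group, it is treated as a sheaf of groups.

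\begin{maintheorem}\label{main:lift}
Let $\Gamma$ be any crossed module of Fr\'echet Lie groups, and let $\kappa$ be any adjustment. A background $\cP$ with a reference form $J$ determines a canonical 2-gerbe with connection $\CS(\cP,J)$, with band $A_P$ and curvature
\[
\Omega=\kappa_*(\cF\wedge\cF)-\nabla J .
\]
There is an equivalence of bigroupoids, natural in $M$ and in $(\cP,J)$,
\[
\left\{\begin{array}{c}\text{trivializations of }\CS(\cP,J)\\ \text{with compatible connection}\end{array}\right\}
\cong
\left\{\begin{array}{c}\Gamma\text{-bundle gerbes }\cG\text{ with adjusted connection}\\ \text{and an isomorphism }p_*\cG\cong\cP\end{array}\right\}.
\]
A trivialization with covariant derivative $K$ corresponds to a bundle gerbe with curvature $J+K$.
\end{maintheorem}

This is proved as Theorem \ref{th:lift}. Under (1), (2), and (3), the form $\cF$ is determined by $\eta$, one may take $J=0$, and we recover the theorem of \cite{Wal}; see Remark \ref{re:compare}. Since $P$ need not be a manifold, we model 2-gerbes by Deligne cocycles. The construction involves no choice of cover or splitting. It exhibits adjusted bundle gerbes as the homotopy fibre of a differential characteristic class, a point of view that we borrow from the treatment of string structures in \cite{SSS,FSS}. As a consequence (Corollary \ref{co:abelian}), all of adjusted gauge theory has an abelian description.

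\begin{maincorollary}
The bigroupoid of $\Gamma$-bundle gerbes with adjusted connection is equivalent to the one of triples $(\cP,J,\mathbb T)$, where $\mathbb T$ is a trivialization of $\CS(\cP,J)$ with vanishing covariant derivative.
\end{maincorollary}

Our second goal is the existence of connections. Besides the result of \cite{Wal} mentioned above, existence is known for connections in a wider sense, in which the gluing of $B$ is unconstrained \cite[Prop.~6.4]{BJ}. We prove the following directly, as Theorem \ref{th:exist}.

\begin{maintheorem}
For every $\Gamma$ and every adjustment, every $\Gamma$-bundle gerbe admits an adjusted connection. The induced connection $\eta$ and the lift $\cF$ of its curvature can be prescribed arbitrarily.
\end{maintheorem}

One might hope that the lifting theorem holds in general in its original form, with a 2-gerbe that depends on $(P,\eta)$ only. Our third result, Theorem \ref{th:counter}, refutes this.

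\begin{maintheorem}
There is a finite-dimensional, central, smoothly separable crossed module with $A=S^1$ that admits an adjustment, but whose lifting obstruction is not represented by any 2-gerbe with connection that depends naturally on $(P,\eta)$.
\end{maintheorem}

In particular, the form $\Omega$ detects obstructions that no Chern-Weil form detects, and Theorem \ref{main:lift} cannot be reduced to the known case by passing to a weakly equivalent crossed module.

\section{Lie 2-groups and connections}

This section contains the local calculations. We follow the sign conventions of \cite{Wal}.

\subsection{Lie 2-groups and their homotopy sheaves}\label{sec:sheaves}

Manifolds are finite-dimensional, Hausdorff, and second countable, while Lie groups and total spaces of principal bundles may be Fr\'echet. We fix a crossed module $\Gamma=(t\colon H\to G,\alpha)$. The letters $t$ and $\alpha_g$ also denote the induced linear maps, $X\act Y$ is the action of $\fg$ on $\fh$, and $\tilde\alpha_h(g):=h^{-1}\alpha(g,h)$. For a group-valued map $g$ we put $\tb_g:=\dd g\,g^{-1}$. Bilinear operations on forms include the wedge product, in the written order, and $R_A:=\dd A+\half[A\wedge A]$.

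Let $\underline G$ be the sheaf of smooth $G$-valued maps on the site of manifolds, and let $\Omega^k_\fg$ be the sheaf of $\fg$-valued $k$-forms. We put $\fa:=\ker(t\colon\fh\to\fg)$, and define the outer terms in
\[
1\to\uA\to\underline H\xrightarrow{t}\underline G\xrightarrow{p}\uF\to1,
\qquad
0\to\Omega^k_\fa\to\Omega^k_\fh\xrightarrow{t}\Omega^k_\fg\xrightarrow{p}\Omega^k_\ff\to0
\]
as kernel and cokernel sheaves. Thus $p$ is locally surjective, and its kernel is locally the image of $t$. This will replace smooth separability.

The rule $A\mapsto\Ad_gA-\tb_g$ induces an action of $\uF$ on $\Omega^1_\ff$, and $A\mapsto R_A$ induces a map $\eta\mapsto R_\eta\in\Omega^2_\ff$. An \emph{$F$-bundle} $P$ is an $\uF$-torsor. If $\uF$ acts on a sheaf $V$, we write $V_P$ for the associated sheaf. A \emph{connection} on $P$ is a section of $(\Omega^1_\ff)_P$. For smoothly separable $\Gamma$, these are the usual notions for the Lie group $F$.

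\subsection{Adjustments}

\begin{definition}[{\cite[Def.~2.5]{RSW}}]
An \emph{adjustment} is a smooth map $\kappa\colon G\times\fg\to\fh$ such that all $\kappa_g:=\kappa(g,-)$ are linear and
\begin{align}
\kappa_{t(h)}&=(\tilde\alpha_{h^{-1}})_*,\label{A1}\\
\kappa_{g_2g_1}&=\alpha_{g_2}\kappa_{g_1}+\kappa_{g_2}(\Ad_{g_1}-t\kappa_{g_1}).\label{A2}
\end{align}
\end{definition}

We fix an adjustment, and let $\kappa_*\colon\fg\times\fg\to\fh$ be its derivative in the first argument at $1$. We define endomorphisms of $\fg$, of $\fh$, and of $\fh\oplus\fg$ by
\[
\sigma_g:=\Ad_g-t\kappa_g,\qquad \sigma_g:=\alpha_g-\kappa_gt,\qquad
\rho_g(Y,X):=(\sigma_gY+\kappa_gX,\Ad_gX).
\]
Their derivatives at $1$ in a direction $X\in\fg$ are denoted by $\sigma_X$ and $\rho_X$.

\begin{lemma}\label{lem:sigma}
\begin{enumerate}[(a)]
\item $\sigma$ and $\rho$ are representations of $G$, and we have $t\sigma_g=\sigma_gt$ and $\sigma_{t(h)}=\id$.
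\item $\kappa_*(tY,X)=-X\act Y$ and $\kappa_*(X,tY)=X\act Y-\sigma_XY$.
\item We have $\fg\act\fa=0$ and $[\fh,\fa]=0$, and $\sigma_g=\alpha_g$ on $\fa$. Both $t(H)$ and the identity component of $G$ act trivially on $A$ and on $\fa$.
\end{enumerate}
\end{lemma}

\begin{proof}
We differentiate $t(\tilde\alpha_{h^{-1}}(g))=t(h)gt(h)^{-1}g^{-1}$ in $g$, and $\tilde\alpha_{h^{-1}}(t(h'))=hh'h^{-1}h'^{-1}$ in $h'$. By \eqref{A1}, this gives $t\kappa_{t(h)}=\Ad_{t(h)}-\id$ and $\kappa_{t(h)}t=\Ad_h-\id$, so that $\sigma_{t(h)}=\id$. The equation $t\sigma_g=\sigma_gt$ is immediate. Composing \eqref{A2} with $t$ on either side gives $\sigma_{g_2g_1}=\sigma_{g_2}\sigma_{g_1}$. Moreover, \eqref{A2} can be rewritten as
\begin{equation}\label{A2b}
\kappa_{g_2g_1}=\sigma_{g_2}\kappa_{g_1}+\kappa_{g_2}\Ad_{g_1},
\end{equation}
and $\kappa_1=0$ by \eqref{A1}. Hence $\rho$ is a representation.

Part (b) is the derivative of \eqref{A1} and of the definition of $\sigma$. It implies $\fg\act\fa=0$, and so $[\fh,\fa]=t\fh\act\fa=0$. The equality $\sigma_g=\alpha_g$ on $\fa$ holds by definition, so $t(H)$ acts trivially on $\fa$ by (a). It acts trivially on $A$ because $A$ is central in $H$. Finally, as observed in \cite[\S2.1]{LW}, \eqref{A1} gives $(\tilde\alpha_a)_*=\kappa_1=0$ for $a\in A$. Thus the orbit maps of elements of $A$ and of $\fa$ have zero derivative.
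\end{proof}

By (a), $\uF$ acts on $\Omega^k_\fg$ and $\Omega^k_\fh$ through $\sigma$, and $\nabla:=\dd+\sigma_A$ depends only on $\eta=pA$. This defines $\Omega^k(M,\fg_P)$, $\Omega^k(M,\fh_P)$, and $\nabla$ for an $F$-bundle with connection. By (c), $\uF$ acts on the Deligne complex
\[
\cD:=(\uA\xrightarrow{\dd}\Omega^1_\fa\xrightarrow{\dd}\Omega^2_\fa\xrightarrow{\dd}\Omega^3_\fa),
\]
which is placed in degrees $0,\dots,3$. Here, $\dd z:=\tb_z$ for $z\in\uA$.

\begin{remark}\label{re:strong}
An adjustment is strong if and only if $\sigma$ is trivial on $\fh$. By \eqref{A2b}, the adjustments of \cite{LW,Wal} are exactly the strong ones on central crossed modules. A splitting $u$ in the sense of \cite[\S2.1]{Wal} comes with a section $q\colon\ff\to\fg$ and a retraction $j\colon\fh\to\fa$ such that $tu+qp=\id$ and $ju=0$. For strong $\kappa$, the adaptedness condition $t\kappa_g=tu(\Ad_g-\id)$ says precisely that $\sigma_gq=q\Ad_{p(g)}$.
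\end{remark}

\subsection{Lie 2-group connections}

We recall some material from \cite[\S2.3]{Wal} that holds for all crossed modules. A \emph{$\Gamma$-connection} on a manifold $X$ is a pair $x=(A,B)\in\Omega^1(X,\fg)\times\Omega^2(X,\fh)$, with fake-curvature $\cF(x):=R_A-tB$. A \emph{gauge transformation} $e=(g,\varphi)\colon x\to x'$ consists of $g\colon X\to G$ and $\varphi\in\Omega^1(X,\fh)$ with
\begin{equation}\label{gauge}
A'+t\varphi=\Ad_gA-\tb_g .
\end{equation}
Composition, and the action of a map $h\colon X\to H$, are given by
\[
e_2\circ e_1:=(g_2g_1,\varphi_2+\alpha_{g_2}\varphi_1),\qquad
h\cdot e:=(t(h)g,\ \Ad_h\varphi-\tb_h+\kappa_{t(h)}A').
\]
Here $\kappa_{t(h)}=-\Ad_h(\tilde\alpha_h)_*$ is independent of the adjustment. The gauge transformation $h\cdot e$ goes again from $x$ to $x'$, and $h$ is called a \emph{gauge 2-transformation} $e\Rightarrow h\cdot e$. One obtains a strict 2-groupoid; in particular,
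\begin{equation}\label{interchange}
h'\cdot(h\cdot e)=(h'h)\cdot e,\qquad
(h_2\cdot e_2)\circ(h_1\cdot e_1)=(h_2\alpha(g_2,h_1))\cdot(e_2\circ e_1).
\end{equation}
The curvature $k(e):=\dd\varphi+\half[\varphi\wedge\varphi]+A'\act\varphi+B'-\alpha_gB$ satisfies
\begin{equation}\label{krules}
\begin{gathered}
tk(e)=\Ad_g\cF(x)-\cF(x'),\qquad k(e_2\circ e_1)=k(e_2)+\alpha_{g_2}k(e_1),\\
k(h\cdot e)=\Ad_hk(e)+\kappa_{t(h)}\cF(x').
\end{gathered}
\end{equation}

\begin{definition}
The \emph{defect} of a gauge transformation $e\colon x\to x'$ is
\begin{equation}\label{defect}
\beta(e):=k(e)-\kappa_g\cF(x)=\dd\varphi+\half[\varphi\wedge\varphi]+A'\act\varphi+B'-\sigma_gB-\kappa_gR_A.
\end{equation}
We call $e$ \emph{adjusted} if $\beta(e)=0$.
\end{definition}

\begin{lemma}\label{lem:defect}
We have
\[
t\beta(e)=\sigma_g\cF(x)-\cF(x'),\qquad
\beta(e_2\circ e_1)=\beta(e_2)+\sigma_{g_2}\beta(e_1),\qquad
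\beta(h\cdot e)=\beta(e).
\]
\end{lemma}

\begin{proof}
The first equation is immediate from \eqref{krules}. We use it together with \eqref{A2} and \eqref{krules}. For $e_1,e\colon x\to x'$ this gives
\begin{align*}
\beta(e_2\circ e_1)&=k(e_2)+\alpha_{g_2}\beta(e_1)-\kappa_{g_2}\big(\cF(x')+t\beta(e_1)\big)=\beta(e_2)+\sigma_{g_2}\beta(e_1),\\
\beta(h\cdot e)&=\Ad_h\beta(e)+\kappa_{t(h)}\big(\cF(x')-\sigma_g\cF(x)\big)=\sigma_{t(h)}\beta(e)=\beta(e).\qedhere
\end{align*}
\end{proof}

Hence $\Gamma$-connections, adjusted gauge transformations, and gauge 2-transformations form a presheaf of 2-groupoids $\Con$. For $\nu\in\Omega^1(X,\fa)$ we put $e+\nu:=(g,\varphi+\nu)$. Lemma \ref{lem:sigma}(c) shows that, for $z\in\uA(X)$,
\begin{equation}\label{shift}
\begin{gathered}
h\cdot(e+\nu)=h\cdot e+\nu,\qquad z\cdot e=e-\dd z,\qquad \beta(e+\nu)=\beta(e)+\dd\nu,\\
(e_2+\nu_2)\circ(e_1+\nu_1)=e_2\circ e_1+\nu_2+\sigma_{g_2}\nu_1 .
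\end{gathered}
\end{equation}
The \emph{adjusted curvature} of $x$ is
\[
\cH(x):=\dd B+A\act B+\kappa_*(A\wedge\cF(x))=\nabla B+\kappa_*(A\wedge R_A).
\]
For adjusted $e$, the next lemma states the usual properties of this form; compare \cite[\S2]{RSW}.

\begin{lemma}\label{lem:H}
\begin{enumerate}[(a)]
\item $t\cH(x)=-\nabla\cF(x)$ and $\nabla\cH(x)=\kappa_*(\cF(x)\wedge\cF(x))$.
\item If $e\colon x\to x'$ satisfies $t\beta(e)=0$, then $\cH(x')-\sigma_g\cH(x)=\dd\beta(e)$.
\end{enumerate}
\end{lemma}

\begin{proof}
(a) The Bianchi identity gives $t\kappa_*(A\wedge R_A)=[A\wedge R_A]-\sigma_AR_A=-\nabla R_A$, and hence the first equation. It also gives
\begin{equation}\label{covH}
(\dd+\rho_A)(B,R_A)=(\cH,0).
\end{equation}
Applying $\dd+\rho_A$ once more, we get $\nabla\cH=\sigma_{R_A}B+\kappa_*(R_A\wedge R_A)$. By Lemma \ref{lem:sigma}(b) this equals $\kappa_*(\cF\wedge\cF)+[B\wedge B]$, and $[B\wedge B]=0$.

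(b) Subtracting $\beta(e)$ from $B'$ makes $e$ adjusted and subtracts $\dd\beta(e)$ from $\cH(x')$. So we may assume $\beta(e)=0$. We factor $e=(1,\varphi)\circ(g,0)$ through $(A'+t\varphi,\sigma_gB+\kappa_gR_A)$. Then $(g,0)$ is adjusted by \eqref{defect}, and $(1,\varphi)$ is adjusted by Lemma \ref{lem:defect}. It suffices to treat the two factors separately.

For $e=(g,0)$ we have $(B',R_{A'})=\rho_g(B,R_A)$, and the claim follows from \eqref{covH}.

For $e=(1,\varphi)$ we have $\cF(x)=\cF(x')=:\cF$ and $A=A'+t\varphi$. The pair $(B-B',R_{A'})$ is the curvature of the $\fh\rtimes\fg$-valued 1-form $(\varphi,A')$. Its Bianchi identity reads $\dd(B-B')+A\act(B-B')=R_{A'}\act\varphi$. Since $t\varphi\act B'=-tB'\act\varphi$, we get
\[
\dd B+A\act B=\dd B'+A'\act B'+\cF\act\varphi .
\]
The last term cancels against $\kappa_*(t\varphi\wedge\cF)=-\cF\act\varphi$, so that $\cH(x)=\cH(x')$.
\end{proof}

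\section{Bundle gerbes with connections}

We check that the definitions of \cite[\S3, \S4]{Wal} extend to our setting, and then prove that connections exist.

\subsection{Main definition}

A \emph{principal $\Gamma$-bundle} is a principal $H$-bundle $Q$ with a map $\phi\colon Q\to G$ such that $\phi(qh)=t(h)^{-1}\phi(q)$. For $\omega\in\Omega^1(Q,\fh)$ and a local section $s$ we put $e_s:=(\phi\circ s,s^*\omega)$. Written in terms of local sections, $\omega$ is an \emph{$A$-$A'$-connection} if, for all $s$ and $h$,
\begin{equation}\label{conn}
e_{sh^{-1}}=h\cdot e_s,\qquad\text{and}\qquad e_s\text{ satisfies \eqref{gauge}}.
\end{equation}
Given also $B$ and $B'$, we call $\omega$ \emph{adjusted} if all $e_s$ are adjusted. By Lemma \ref{lem:defect}, it suffices to check one section near each point. Tensor products and duals \cite[\S3.3]{Wal} correspond to composing and inverting the $e_s$, and so preserve adjustedness.

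Thus $\Gamma$-connections, principal $\Gamma$-bundles with adjusted connection, and connection-preserving bundle morphisms form a presheaf of bigroupoids. We define $\Grb$ to be its plus construction. An object over $M$ consists of a surjective submersion $\pi\colon Y\to M$, a $\Gamma$-connection $x$ on $Y$, a principal $\Gamma$-bundle $Q$ over $Y^{[2]}$ with an adjusted connection from $\pr_1^*x$ to $\pr_2^*x$, and an associative, connection-preserving isomorphism $\mu\colon\pr_{23}^*Q\otimes\pr_{12}^*Q\to\pr_{13}^*Q$.

\begin{proposition}\label{pr:stack}
$\Grb$ is a sheaf of bigroupoids, namely the stackification of $\Con$. In particular, its objects are classified by adjusted non-abelian differential cohomology.
\end{proposition}

\begin{proof}
The argument of \cite[\S4.1]{Wal} applies. The presheaf $\Con$ is separated, since its 2-morphisms are smooth maps subject to local conditions. For fixed $x$ and $x'$, the $\Gamma$-bundles with adjusted connection form a stack. All its objects are locally trivial, and the trivial ones form the groupoid of adjusted gauge transformations $x\to x'$. Hence the presheaf above arises from $\Con$ by stackifying the Hom-groupoids. For a separated presheaf, this step followed by the plus construction yields a 2-stack, which is equivalent to the plus construction of the presheaf itself; see \cite[Thm.~3.3]{NS} and \cite[App.~A]{Wal}. The isomorphism classes of the latter are, by definition, the differential cohomology.
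\end{proof}

\subsection{Backgrounds}

Let $\cB_0$ be the action groupoid of $\uF$ on the sheaf of pairs $(\eta,\cF)\in\Omega^1_\ff\times\Omega^2_\fg$ with $p\cF=R_\eta$. Let $\cB_0^+$ be the action groupoid on triples $(\eta,\cF,J)$, where in addition $J\in\Omega^3_\fh$ and $tJ=-\nabla\cF$. Their stackifications $\cB$ and $\cB^+$ are the stacks of backgrounds and of backgrounds with a reference form.

By Lemma \ref{lem:defect}, the assignments $x\mapsto(pA,\cF(x))$ and $(g,\varphi)\mapsto p(g)$ define a morphism $p_*\colon\Con\to\cB_0$, and hence a morphism $p_*\colon\Grb\to\cB$. We denote its homotopy fibre over $\cP\in\cB(M)$ by $\Lift(\cP)$. By Lemma \ref{lem:H}, every lift $\cG$ has a curvature $\cH(\cG)\in\Omega^3(M,\fh_P)$.

\begin{lemma}\label{lem:local}
Every object of $\cB_0$ is locally of the form $p_*x$. Every morphism $f\colon p_*x\to p_*x'$ is locally of the form $p(g)$ for a gauge transformation $(g,\varphi)\colon x\to x'$, not necessarily adjusted.
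\end{lemma}

\begin{proof}
Lift $\eta$ locally to any $A$. Then $p(R_A-\cF)=0$, so locally $R_A-\cF=tB$. Likewise, lift $f$ to $g$. Then $p(\Ad_gA-\tb_g-A')=0$, which provides $\varphi$.
\end{proof}

Every $F$-bundle has a connection $\eta$, every $\eta$ extends to a background, and every background has a reference form. Indeed, in each case the local solutions are preserved by convex combinations with smooth coefficients, so that they can be glued with a partition of unity. Local solutions are $\eta=0$, $\cF=R_A$, and $J=\cH(x)$, respectively.

\subsection{Existence of connections}

\begin{theorem}\label{th:exist}
Let $\cG=(Y,\pi,Q,\mu)$ be a $\Gamma$-bundle gerbe over $M$, with underlying $F$-bundle $P$. Every background $(P,\eta,\cF)$ is induced by an adjusted connection on $\cG$.
\end{theorem}

\begin{proof}
We begin with two observations about a principal $\Gamma$-bundle $E$.
\begin{enumerate}[(i)]
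\item For every $A'$ there exist $A$ and an $A$-$A'$-connection on $E$. Indeed, the first condition in \eqref{conn} does not involve $A$, is affine in $\omega$, and can be solved in a local trivialization. A partition of unity gives a global solution. Then \eqref{gauge} for $e_s$ determines $A$. The result is independent of $s$, because $h\cdot e_s$ and $e_s$ have the same source.
\item Given an $A$-$A'$-connection and $B'$, there is a unique $B$ for which the connection is adjusted. Indeed, $\beta(e_s)=0$ determines $B$ by \eqref{defect}, since $\sigma_g$ is invertible. The result is independent of $s$ by Lemma \ref{lem:defect}.
\end{enumerate}
The bundle $\pi^*P$ is canonically trivial, so the background gives a pair $(\eta_Y,\cF_Y)$ on $Y$. Let $s\colon U\to Y$ be a section over a small open set, and let $E$ be the $\Gamma$-bundle over $\pi^{-1}(U)$ with fibres $E_y:=Q_{y,s(\pi(y))}$. The product $\mu$ restricts to an isomorphism
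\begin{equation}\label{loctriv}
\pr_2^*E\otimes Q\cong\pr_1^*E .
\end{equation}
The map $\phi$ of $E$ induces a section $f$ of $\uF$ that carries $(\eta_Y,\cF_Y)$ to $\pi^*s^*(\eta_Y,\cF_Y)$.

First we construct a form $A$ on $Y$ with $pA=\eta_Y$, and a $\pr_1^*A$-$\pr_2^*A$-connection $\omega$ on $Q$ that is preserved by $\mu$. These conditions are affine in $(A,\omega)$ and contain no derivatives of $A$ or $\omega$. Solutions can therefore be glued by a partition of unity on $M$, and it suffices to work over $U$. Choose a lift $A_0$ of $s^*\eta_Y$. By (i), there is an $A$-$\pi^*A_0$-connection on $E$ for some $A$, and then $pA=f^{-1}\cdot\pi^*s^*\eta_Y=\eta_Y$. Since $E$ is invertible, there is a unique $\omega$ for which \eqref{loctriv} preserves connections. The associativity of $\mu$ at the points $(y_1,y_2,y_3,s(\pi(y_1)))$ shows that $\id_{\pr_3^*E}\otimes\mu$ preserves connections. Hence $\mu$ does.

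Now we fix a global solution $(A,\omega)$, and look for $B$ such that $\omega$ is adjusted and $\cF(A,B)=\cF_Y$. These conditions are affine in $B$ and contain no derivatives of $B$, so again it suffices to work over $U$. The bundle $E$ inherits from $\omega$ an $A$-$\pi^*s^*A$-connection, and \eqref{loctriv} preserves connections. Choose $B_0$ with $\cF(s^*A,B_0)=s^*\cF_Y$, and apply (ii) with $B'=\pi^*B_0$. The resulting $B$ satisfies $\cF(A,B)=\sigma_f^{-1}\pi^*s^*\cF_Y=\cF_Y$ by Lemma \ref{lem:defect}. By the same lemma and \eqref{loctriv}, $\omega$ is adjusted.
\end{proof}

\section{Lifting theory}

In this section we construct the Chern-Simons 2-gerbe and prove Theorem \ref{main:lift}. We work with simplicial presheaves on the site of manifolds, and write $L$ for stackification, i.e., fibrant replacement in the local model structure \cite{Jar}. We use two standard properties: $L$ preserves homotopy pullbacks, and it inverts every map with the local right lifting property for all $\partial\Delta^n\subset\Delta^n$. Groupoids and bigroupoids are identified with their (Duskin) nerves. On these, $L$ is the usual stackification \cite[App.~A]{DHI}, so that $L\Con\simeq\Grb$ by Proposition \ref{pr:stack}.

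\subsection{2-gerbes with twisted band}

Let $f=(f_{ij})$ be an $n$-simplex in the nerve of the group $\uF(X)$, so that $f_{ik}=f_{jk}f_{ij}$. We consider cochains $v_{i_0\dots i_k}\in\cD^m(X)$, for $0\le i_0\le\dots\le i_k\le n$, that vanish when two indices agree. We put
\[
(\delta v)_{i_0\dots i_{k+1}}:=\sum_{l=0}^{k}(-1)^lv_{i_0\dots\widehat{i_l}\dots i_{k+1}}+(-1)^{k+1}f_{i_ki_{k+1}}v_{i_0\dots i_k},
\qquad D:=\dd+(-1)^m\delta .
\]
Let $C^r(f)$ be the group of cochains of total degree $k+m=r$. We define a simplicial presheaf $\cK$ by
\[
\cK(X)_n:=\{(f,\xi)\mid\xi\in C^3(f),\ D\xi=0\},
\]
with simplicial operators given by reindexing. We write $\xi=(c,\lambda,\beta,C)$, ordered by form degree. Let $\cW\subset\cK$ consist of the simplices with $\xi=(0,0,0,C)$. This is the nerve of the action groupoid of $\uF$ on $\Omega^3_\fa$.

The part of $\cK$ with $f=1$ is the Dold-Kan model of the Deligne complex, whose stackification is the stack of 2-gerbes with connection \cite{FSS}. The presheaf $\cK$ is its homotopy quotient by $\uF$. Hence an object $\mathbb G$ of $L\cK(M)$ is an $F$-bundle $P$ together with a \emph{2-gerbe with connection with band $A_P$}. It has a class in the hypercohomology $\mathbb H^3(M,\cD_P)$, and a curvature in $\Omega^4(M,\fa_P)$ given locally by $\dd C$.

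We let $\Triv(\mathbb G)$ be the homotopy fibre of $L\cW(M)\to L\cK(M)$ over $\mathbb G$. Its objects are the \emph{trivializations with compatible connection}. They consist of a form $K\in\Omega^3(M,\fa_P)$, the \emph{covariant derivative}, and an isomorphism between $\mathbb G$ and the trivial 2-gerbe with curving $K$. In particular, $\dd K$ is the curvature of $\mathbb G$. If $\mathbb G$ is given by a \v Cech cocycle $\xi$, then a trivialization is given, after refinement, by a cochain $\zeta$ with $\xi+D\zeta=(0,0,0,K)$.

\subsection{The Chern-Simons 2-gerbe}

We consider all local lifts of a background at once. Let $\cN(X)_n$ be the set of families $\mathbf x=(x_i,J_i,e_{ij},a_{ijk})$, for $0\le i\le j\le k\le n$, consisting of
\begin{enumerate}[(a)]
\item $\Gamma$-connections $x_i=(A_i,B_i)$ on $X$, and forms $J_i\in\Omega^3(X,\fh)$ with $tJ_i=-\nabla\cF(x_i)$;
\item gauge transformations $e_{ij}=(g_{ij},\varphi_{ij})\colon x_i\to x_j$ with $\sigma_{g_{ij}}\cF(x_i)=\cF(x_j)$ and $\sigma_{g_{ij}}J_i=J_j$;
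\item maps $a_{ijk}\colon X\to H$ with $g_{ik}=t(a_{ijk})g_{jk}g_{ij}$.
\end{enumerate}
We require $e_{ii}=(1,0)$ and $a_{iij}=a_{ijj}=1$, and we put $f_{ij}:=p(g_{ij})$. Reindexing makes $\cN$ a simplicial presheaf.

\begin{lemma}\label{lem:res}
The map $\cN\to\cB_0^+$, $\mathbf x\mapsto(p_*x_i,J_i,f_{ij})$, induces an equivalence $L\cN\simeq\cB^+$.
\end{lemma}

\begin{proof}
We check the local lifting property for $\partial\Delta^n\subset\Delta^n$. For $n=0,1$ it is Lemma \ref{lem:local}. For $n=2$, the maps $g_{02}$ and $g_{12}g_{01}$ have the same image in $\uF$, so $a_{012}$ exists locally. For $n\ge3$, simplices on both sides are the same as their boundaries.
\end{proof}

We measure the failure of $\mathbf x$ to be an adjusted cocycle by $\xi(\mathbf x)=(c,\lambda,\beta,C)$, where
\begin{equation}\label{xi}
\begin{aligned}
a_{ijl}a_{jkl}&=c_{ijkl}\,a_{ikl}\,\alpha(g_{kl},a_{ijk}),&\qquad
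\beta_{ij}&:=\beta(e_{ij}),\\
e_{ik}&=a_{ijk}\cdot(e_{jk}\circ e_{ij})+\lambda_{ijk},&
C_i&:=\cH(x_i)-J_i .
\end{aligned}
\end{equation}
All four components lie in the kernel of $t$. For $c$ this follows from (c), for $\lambda$ from \eqref{gauge}, for $\beta$ from Lemma \ref{lem:defect}, and for $C$ from Lemma \ref{lem:H}. They are trivial for repeated indices, so $\xi(\mathbf x)\in C^3(f)$.

A cochain $\zeta=(z_{ijk},\nu_{ij},\chi_i)\in C^2(f)$ can be added to $\mathbf x$:
\[
\mathbf x+\zeta:=\big((A_i,B_i+\chi_i),\ J_i,\ e_{ij}+\nu_{ij},\ a_{ijk}z_{ijk}\big)\in\cN(X)_n .
\]

\begin{lemma}\label{lem:cocycle}
We have $D\xi(\mathbf x)=0$ and $\xi(\mathbf x+\zeta)=\xi(\mathbf x)+D\zeta$.
\end{lemma}

\begin{proof}
The first claim consists of the equations $\delta C=\dd\beta$, $\delta\beta=-\dd\lambda$, $\delta\lambda=\dd c$, and $\delta c=0$. The first of these is Lemma \ref{lem:H}(b). For the second, Lemma \ref{lem:defect} and \eqref{shift} give $\beta_{ik}=\beta_{jk}+f_{jk}\beta_{ij}+\dd\lambda_{ijk}$. For the third, put $e:=e_{kl}\circ e_{jk}\circ e_{ij}$. By \eqref{interchange} and \eqref{shift},
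\begin{align*}
e_{il}&=(a_{ijl}a_{jkl})\cdot e+\lambda_{ijl}+\lambda_{jkl},\\
e_{il}&=(a_{ikl}\alpha(g_{kl},a_{ijk}))\cdot e+\lambda_{ikl}+f_{kl}\lambda_{ijk}.
\end{align*}
Since $c_{ijkl}$ acts by subtracting $\dd c_{ijkl}$, comparison gives $\delta\lambda=\dd c$.

The fourth equation is the classical one of Mac Lane and Whitehead \cite{MW}. We rewrite $a_{ijm}a_{jkm}a_{klm}$ using \eqref{xi}, and abbreviate $w:=a_{ilm}\,\alpha(g_{lm},a_{ikl}\alpha(g_{kl},a_{ijk}))$. Starting with the first two factors, and using $\alpha(g_{km},a_{ijk})a_{klm}=a_{klm}\alpha(g_{lm}g_{kl},a_{ijk})$, we obtain $c_{ijkm}c_{iklm}w$. Starting with the last two, we obtain $c_{jklm}c_{ijlm}\alpha(g_{lm},c_{ijkl})w$. Hence $\delta c=0$.

Finally, \eqref{defect}, \eqref{shift}, and Lemma \ref{lem:sigma}(c) show that adding $\zeta$ changes $c$, $\lambda$, $\beta$, and $C$ by $\delta z$, $\dd z-\delta\nu$, $\dd\nu+\delta\chi$, and $\dd\chi$, respectively. These are the components of $D\zeta$.
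\end{proof}

\begin{definition}
The \emph{Chern-Simons 2-gerbe} is the morphism $\CS\colon\cB^+\simeq L\cN\to L\cK$ induced by the simplicial map $\xi\colon\cN\to\cK$.
\end{definition}

By Lemma \ref{lem:H}(a), and since $\nabla=\dd$ on $\fa$-valued forms, the curvature of $\CS(\cP,J)$ is
\begin{equation}\label{Omega}
\Omega=\kappa_*(\cF\wedge\cF)-\nabla J\in\Omega^4(M,\fa_P).
\end{equation}
A different choice of $J$ only shifts the curving $C$ by a global 3-form. To obtain a \v Cech cocycle for $\CS(\cP,J)$, one chooses the data (a), (b), (c) over the intersections of an ordered open cover and applies \eqref{xi}.

\subsection{The lifting theorem}

\begin{theorem}\label{th:lift}
For every crossed module $\Gamma$ and every adjustment $\kappa$, there is a homotopy pullback square of stacks
\[
\begin{CD}
\Grb\times_{\cB}\cB^+ @>{(\cG,J)\,\mapsto\,\cH(\cG)-J}>> L\cW\\
@VVV @VVV\\
\cB^+ @>{\CS}>> L\cK .
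\end{CD}
\]
In particular, $\Lift(\cP)\simeq\Triv(\CS(\cP,J))$, naturally in $M$ and $(\cP,J)$. The trivialization corresponding to $\cG$ has covariant derivative $\cH(\cG)-J$.
\end{theorem}

\begin{proof}
Let $\cN^0:=\xi^{-1}(\cW)\subset\cN$. By \eqref{xi}, a simplex lies in $\cN^0$ if and only if the $e_{ij}$ are adjusted, the $a_{ijk}$ are gauge 2-transformations $e_{jk}\circ e_{ij}\Rightarrow e_{ik}$, and the tetrahedra of 2-transformations commute. Thus $\cN^0=\Con\times_{\cB_0}\cB_0^+$. This is a homotopy pullback, because $\cB_0^+\to\cB_0$ is a fibration of groupoids. So $L\cN^0$ is the upper left corner of the square. By Lemma \ref{lem:res}, it remains to show that the strict pullback $\cN^0=\cN\times_\cK\cW$ is a homotopy pullback over each manifold $X$. We omit $X$ from the notation.

For a simplicial set $S$ over the nerve of $\uF$, let $S^\sharp$ consist of the pairs $(y,\zeta)$, where $y$ is a simplex of $S$ over some $f$, and $\zeta\in C^2(f)$. Cochains on $\partial\Delta^n$ extend by zero to $\Delta^n$. Hence $S^\sharp\to S$ is a trivial Kan fibration, and the zero section $S\to S^\sharp$ is a weak equivalence. We factor the inclusion of $\cW$ as
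\[
\cW\to\cW^\sharp\xrightarrow{r}\cK,\qquad r((f,\xi),\zeta):=(f,\xi-D\zeta).
\]

We claim that $r$ is a Kan fibration. A lifting problem lies over a single simplex $f$ of the nerve of $\uF$. Applying $f_{0i}^{-1}$ to each component with last index $i$ reduces it to a lifting problem with $f=1$. There, $r$ is a homomorphism of simplicial abelian groups. It is surjective in each degree: a simplex has no cohomology in positive degrees, so the components $c$, $\lambda$, $\beta$ of a cocycle can be removed one after another by coboundaries. Surjective homomorphisms of simplicial groups are Kan fibrations, which proves the claim.

The homotopy pullback is therefore
\[
\cN\times_\cK\cW^\sharp=\{(\mathbf x,\zeta)\mid(f,\xi(\mathbf x)+D\zeta)\in\cW\}=\{(\mathbf x,\zeta)\mid\mathbf x+\zeta\in\cN^0\},
\]
where the last equality is Lemma \ref{lem:cocycle}. The map $(\mathbf x,\zeta)\mapsto(\mathbf x+\zeta,\zeta)$ identifies it with $(\cN^0)^\sharp$. The comparison map from $\cN^0$ becomes the zero section, which is a weak equivalence. This gives the square. The remaining claims follow by taking its vertical homotopy fibres over $(\cP,J)$.
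\end{proof}

Since the theorem is a statement about stacks, the equivalence also holds when $M$ is replaced by an orbifold or by any other stack. We turn to its consequences. Let $o(P)\in\mathrm H^3(M,\uA_P)$ be the class of the component $c$ of $\CS(\cP,J)$. It depends only on $P$, as $c$ involves no differential forms.

\begin{corollary}
A background $\cP$ has a lift if and only if $o(P)=0$. In that case, $\Lift(\cP)$ is a torsor over the bigroupoid of gerbes with connection with band $A_P$. In particular, there is a homotopy fibre sequence
\[
\mathcal Grb^\nabla_A(M)\to\Grb(M)\to\cB(M).
\]
\end{corollary}

\begin{proof}
The sheaves $(\Omega^k_\fa)_P$ are fine, so $\Omega^3(M,\fa_P)\to\mathbb H^3(M,\cD_P)\to\mathrm H^3(M,\uA_P)$ is exact. Thus trivializations exist if and only if $o(P)=0$. They then form a torsor over the trivializations of the zero cocycle. These are the cocycles of degree two for $(\uA\to\Omega^1_\fa\to\Omega^2_\fa)_P$, i.e., the gerbes with connection. The last claim is the case of the trivial background.
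\end{proof}

\begin{corollary}\label{co:abelian}
$\Grb(M)$ is equivalent to the bigroupoid of triples $(\cP,J,\mathbb T)$, where $\mathbb T$ is a trivialization of $\CS(\cP,J)$ with covariant derivative zero. A reference form $J$ is the curvature of a lift of $\cP$ if and only if the class of $\CS(\cP,J)$ in $\mathbb H^3(M,\cD_P)$ vanishes.
\end{corollary}

\begin{proof}
Restrict the square to $K=0$ in the upper right corner. This forces $J=\cH(\cG)$, so that the upper left corner becomes $\Grb$.
\end{proof}

\subsection{Explicit formulas}

We now show that $\xi$ is built from Chern-Simons forms. Let $b(X,X'):=\half(\kappa_*(X,X')+\kappa_*(X',X))$. For a $\Gamma$-connection $x=(A,B)$ and a gauge transformation $e=(g,\varphi)\colon x\to x'$, we put
\[
\hat B:=B-\half\kappa_*(A\wedge A),\qquad\psi(e):=\varphi-\kappa_gA .
\]
Then $\cF(x)=\dd A+\half\sigma_AA-t\hat B$, and \eqref{gauge} becomes $A'+t\psi=\sigma_gA-\tb_g$. In these variables, the curvatures take the shape known from tensor hierarchies \cite{Str,BH}, whose relation to adjustments is studied in \cite{BKS}.

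\begin{proposition}\label{pr:formulas}
We have
\begin{align*}
\cH(x)&=\nabla\hat B+b(A\wedge\dd A)+\tfrac13b(A\wedge\sigma_AA),\\
\beta(e)&=\dd\psi+\half\sigma_{A'}\psi+\hat B'-\sigma_g\hat B+b(\tb_g\wedge\sigma_gA)+\half\kappa_*(\tb_g\wedge\tb_g),\\
\psi(e_2\circ e_1)&=\psi(e_2)+\sigma_{g_2}\psi(e_1)-\kappa_{g_2}\tb_{g_1},\\
\psi(h\cdot e)&=\psi(e)-\tb_h-\kappa_{t(h)}\tb_g .
\end{align*}
\end{proposition}

\begin{proof}
Lemma \ref{lem:sigma}(b) gives $b(X,tY)=-\half\sigma_XY$. Substituting for $B$, we find
\[
\cH=\nabla\hat B+b(A\wedge\dd A)+\half S,\qquad S:=\sigma_A\kappa_*(A\wedge A)+\kappa_*(A\wedge[A\wedge A]).
\]
The identity $\rho_A\rho_A=\half\rho_{[A\wedge A]}$, applied to $(0,A)$, gives $S=\half\kappa_*([A\wedge A]\wedge A)$. Since $\sigma_AA=[A\wedge A]-t\kappa_*(A\wedge A)$, we obtain
\[
b(A\wedge\sigma_AA)=b(A\wedge[A\wedge A])+\half\sigma_A\kappa_*(A\wedge A)=\tfrac32S .
\]
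This proves the first formula.

For the second, put $X:=\Ad_gA$ and $\tb:=\tb_g$, so that $X-\tb=A'+t\varphi$. We have
\begin{align*}
\half\kappa_*(A'\wedge A')+A'\act\varphi+\half[\varphi\wedge\varphi]&=\half\kappa_*((X-\tb)\wedge(X-\tb))+\half\sigma_{A'}\varphi,\\
\dd(\kappa_gA)&=\kappa_g\dd A+\sigma_{\tb}\kappa_gA+\kappa_*(\tb\wedge X),\\
\sigma_g\kappa_*(A\wedge A)+\kappa_g[A\wedge A]&=\sigma_X\kappa_gA+\kappa_*(X\wedge X).
\end{align*}
The first line follows from Lemma \ref{lem:sigma}(b). The other two are $\dd\rho_g=\rho_{\tb}\rho_g$ and $\rho_g\rho_A=\rho_X\rho_g$, applied to $(0,A)$. Inserting all three into \eqref{defect}, and using $\sigma_{A'}=\sigma_X-\sigma_{\tb}$, we get
\[
\beta(e)=\dd\psi+\half\sigma_{A'}\psi+\hat B'-\sigma_g\hat B+b(\tb\wedge X)+\half\sigma_{\tb}\kappa_gA+\half\kappa_*(\tb\wedge\tb).
\]
Here $b(\tb\wedge X)+\half\sigma_{\tb}\kappa_gA=b(\tb\wedge\sigma_gA)$, as required.

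Finally, \eqref{A2} and $\sigma_gA=A'+t\psi+\tb_g$ give
\begin{align*}
\psi(e_2\circ e_1)&=\varphi_2+\alpha_{g_2}\psi(e_1)-\kappa_{g_2}(A'+t\psi(e_1)+\tb_{g_1}),\\
\psi(h\cdot e)&=\Ad_h\psi(e)-\tb_h-\kappa_{t(h)}(t\psi(e)+\tb_g),
\end{align*}
where $A'$ belongs to the target of $e_1$. These are the last two formulas.
\end{proof}

\begin{remark}\label{re:compare}
Assume the hypotheses of \cite{Wal}, with $u$, $q$, $j$ as in Remark \ref{re:strong}. Then $b$ descends to the invariant form $b_\kappa\colon\ff\times\ff\to\fa$, and the adapted lifts of $(P,\eta)$ are the lifts of the background $(P,\eta,qR_\eta)$. We take $J=0$.

Over a good cover, choose sections $s_i$ of $P$, maps $\gamma_{ij}$ into $G$ with $s_j=s_i\,p(\gamma_{ij})$, and maps $a_{ijk}$ for $g_{ij}:=\gamma_{ij}^{-1}$. With $\eta_i:=s_i^*\eta$, we may take $A_i=q\eta_i$, $\hat B_i=0$, and $\psi(e_{ij})=-u\tb_{g_{ij}}$. We apply $j$ to the formulas of Proposition \ref{pr:formulas}. As $ju=0$ and $\sigma$ is trivial on $\fh$, the result is
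\begin{align*}
C_i&=b_\kappa(\eta_i\wedge\dd\eta_i)+\tfrac13b_\kappa(\eta_i\wedge[\eta_i\wedge\eta_i]),\\
\beta_{ij}&=b_\kappa(\eta_i\wedge\tb_{p(\gamma_{ij})})+\gamma_{ij}^*B_\Gamma,\\
\lambda_{ijk}&=j\big(\kappa_{g_{jk}}\tb_{g_{ij}}+\tb_{a_{ijk}}+\kappa_{t(a_{ijk})}\tb_{g_{jk}g_{ij}}\big)=-(\gamma_{ij},\gamma_{jk})^*\tau-m_{ijk}^*\omega .
\end{align*}
Here $m_{ijk}:=(a_{ijk},g_{jk}g_{ij})^{-1}$ in $H\rtimes G$, and, with $\theta$ the left Maurer-Cartan form,
\[
B_\Gamma=\half j\kappa_*(\theta\wedge\theta),\qquad
\tau=j\kappa(\pr_2^{-1},\pr_1^*\theta),\qquad
\omega=j\alpha_{\pr_2}^{-1}(\pr_1^*\theta)
\]
are the forms defining the connection on the multiplicative bundle gerbe $\cG_\Gamma$ of \cite[\S5]{Wal}. These are the local data of the bundle 2-gerbe $\CS_P(\cG_\Gamma)$ of \cite[\S6.1]{Wal} for the sections $s_i$, $\gamma_{ij}$, and $m_{ijk}$. Thus Theorem \ref{th:lift} specializes to the lifting theorem proved there.
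\end{remark}

\section{The role of the fake-curvature}

We finally ask whether $\cF$ can be eliminated from the lifting theorem. A rule is called \emph{natural} if it is compatible with isomorphisms and with pullback along smooth maps.

\subsection{Adaptedness}

Let $\Gamma$ be smoothly separable, and let $q\colon\ff\to\fg$ be a continuous linear section with $\sigma_gq=q\Ad_{p(g)}$. Then $\cF:=qR_\eta$ and $J:=0$ are natural choices. Theorem \ref{th:lift} then has the original form, with $\Omega=b(qR_\eta\wedge qR_\eta)$, whether or not $\Gamma$ is central or $\kappa$ is strong. If $F$ is compact, averaging produces such a $q$ for every adjustment; the strong case is in \cite{FB}. In finite dimensions there are no other natural choices of $\cF$.

\begin{proposition}
Let $\Gamma$ be finite-dimensional and smoothly separable. Every natural rule that extends $F$-bundles with connection to backgrounds is given by $\cF=qR_\eta$ for an equivariant linear section $q$.
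\end{proposition}

\begin{proof}
On trivial bundles, the rule is an $\uF$-equivariant map of sheaves $\Omega^1_\ff\to\Omega^2_\fg$. By \cite[\S7]{FH}, a differential form that depends naturally on finitely many 1-forms is a polynomial in these and their differentials. Thus $\cF=q(\dd\eta)+r(\eta\wedge\eta)$, with $q$ linear and $r$ bilinear. So $\cF=qR_\eta$ at every point where $\eta$ vanishes. At any given point this can be arranged by a gauge transformation with value $1$ there, and such a transformation changes neither side at that point. Hence $\cF=qR_\eta$ everywhere. As $R_\eta$ takes arbitrary values, $p\cF=R_\eta$ implies $pq=\id$. Constant gauge transformations show that $q$ is equivariant.
\end{proof}

\subsection{An obstruction that is not a Chern-Weil class}

Let $N$ be the Heisenberg group, i.e., $\R^3$ with $(x,y,z)(x',y',z')=(x+x',y+y',z+z'+xy')$, and let $S^1=\R/\Z$. We put $G:=N\times S^1\times\R$ and $H:=\Z\times S^1\times\R$. For $g=((x,y,z),s,v')$ and $h=(m,w,v)$ we define
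\[
t(h):=((0,0,m),0,v),\qquad\alpha(g,h):=(m,w+ms,v).
\]
Here $H$ is abelian, $t(H)$ is central and acts trivially, and $t\circ\alpha_g=t$. So this is a crossed module $\Gamma$. It is central and smoothly separable, with $A=S^1$ and $F=N/\Z\times S^1$.

We write elements of $\fg$ as $(n,S,V)$ and elements of $\fh$ as $(W,V)$, and define
\[
\kappa_g(n,S,V):=-(zS+xV,\ yS).
\]
Then
\[
\sigma_g(n,S,V)=(\Ad_{(x,y,z)}n,\ S,\ V+yS),\qquad\sigma_g(W,V)=(W+xV,\ V).
\]
Axiom \eqref{A1} holds because $\tilde\alpha_{h^{-1}}(g)=(0,-ms,0)$. Since $\alpha_g=\id$ on $\fh$, axiom \eqref{A2} is the identity
\[
\big((z+z'+xy')S+(x+x')V,\ (y+y')S\big)=\big(z'S+x'V,\ y'S\big)+\big(zS+x(V+y'S),\ yS\big).
\]
Thus $\kappa$ is an adjustment.

\begin{theorem}\label{th:counter}
For this $\Gamma$, there is no natural rule that assigns to each $F$-bundle with connection $(P,\eta)$ an $S^1$-2-gerbe with connection which is trivializable only if $P$ lifts to a $\Gamma$-bundle gerbe.
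\end{theorem}

\begin{proof}
Let $M=T^2\times T^2=\R^4/\Z^4$, with coordinates $r_1,\dots,r_4$. The elements $(1,0,0)$ and $(0,1,0)$ commute in $N/\Z$, and so define a flat $N/\Z$-bundle over the first factor; this bundle is classical, see \cite{Gol}. Over the second factor we take a circle bundle with curvature $\varpi:=\dd r_3\wedge\dd r_4$. Let $(P,\eta)$ be the product of the two.

The factor $S^1$ of $F$ acts trivially under $\sigma$. Hence forms with values in $\fg_P$ or $\fh_P$ are forms on $\R^2\times T^2$ that transform by $\sigma_{(1,0,0)}$ and $\sigma_{(0,1,0)}$ under the unit translations of $r_1$ and $r_2$, and $\nabla=\dd$. The forms
\[
\cF:=(0,\ \varpi,\ r_2\varpi),\qquad J:=-(r_1\,\dd r_2\wedge\varpi,\ \dd r_2\wedge\varpi)
\]
transform in this way, and satisfy $p\cF=R_\eta$ and $tJ=-\nabla\cF$. The first component of $\cF$ vanishes, so $\kappa_*(\cF\wedge\cF)=0$. By \eqref{Omega},
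\[
\Omega=\dd r_1\wedge\dd r_2\wedge\dd r_3\wedge\dd r_4\in\Omega^4(M,\fa).
\]
Suppose that $P$ lifts to a $\Gamma$-bundle gerbe. By Theorem \ref{th:exist}, the background $(P,\eta,\cF)$ then has a lift, and by Theorem \ref{th:lift} we get $\Omega=\dd K$. This contradicts $\int_M\Omega=1$. So $P$ does not lift.

Now let $\mathbb G(P,\eta)$ be given by a natural rule. For a disc $U$ in the first factor, the restriction of $(P,\eta)$ to $U\times T^2$ is isomorphic to a pullback from $T^2$. Since $T^2$ has no non-zero 4-forms, the curvature of $\mathbb G(P,\eta)$ vanishes. Its class in $\mathrm H^4(M,\Z)\cong\Z$ is therefore torsion, and hence zero. So $\mathbb G(P,\eta)$ is trivializable, although $P$ does not lift.
\end{proof}

The same $F$-bundles lift to any Lie 2-group that is weakly equivalent to $\Gamma$. Consequently, no such Lie 2-group satisfies the hypotheses of the lifting theorem of \cite{Wal}, whereas Theorem \ref{th:lift} applies to $\Gamma$.

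\end{document}
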